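# Near-Optimal Skolem Synthesis with an NP Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a SAT oracle can synthesize small Skolem functions. Given a Boolean specification of size $N$ with $n$ inputs, whose smallest Skolem circuit has size $s$, we construct a Skolem circuit of size $O((n/\log n)(s+N))$. The algorithm uses an NP oracle, never errs, and runs in expected time polynomial in $N$ and $s$. Such guarantees were known for unique Skolem functions and for Skolem functions with a small image. The method extends to linear arithmetic. We also prove that its approximation ratios are essentially optimal: approximating $s$ within $N^{1-\varepsilon}$ is $\Sigma_2^p$-hard under randomized reductions, and so is approximating it within $n^{1-\varepsilon}$ for one output bit. Finally, we show that no relativizing algorithm improves the ratio $O(n/\log n)$ of Bshouty et al. for circuit minimization. This answers a question asked by Aaronson in 2005.

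## 1 Introduction

Functional synthesis turns a relation $F(x,y)$ into a program that maps each input $x$ to an output $y$ satisfying $F$, whenever there is one. Such a program computes a *Skolem function*. Small Skolem circuits do not always exist unless the polynomial hierarchy collapses [2]. Since synthesis tools are built on SAT solvers, the natural question is whether *a SAT oracle suffices to find a small Skolem circuit whenever one exists*.

If the output is uniquely determined, the answer is yes, by the learning algorithm of Bshouty, Cleve, Gavaldà, Kannan and Tamon [5]. Juba and Meel [13] studied the question for relations. They showed that applying that algorithm one output bit at a time can produce exponentially large circuits, and gave an algorithm whose running time is polynomial in the size of the *image* of a Skolem function. Small circuits can have exponentially large images, so the general case remained open.

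A second question is how close to the optimum one can get. The algorithm of [5] minimizes a circuit with $n$ inputs within a factor $O(n/\log n)$. Aaronson [1, Section 6] asked for either an improvement of this ratio or a proof that an improvement needs nonrelativizing techniques.

In this paper we answer the first question positively, and the second by proving the relativization barrier.

**Our approach in brief.** We sample small circuits that are correct on the counterexamples found so far. We combine them into one if-then-else program, using the specification itself as the branch condition. This program fails only where all sampled circuits fail. With constant probability, every counterexample to it therefore eliminates a large share of the remaining candidates. The result contains about $n/\log n$ candidates, together with copies of the specification. Our lower bounds show that neither the dependence on $n$ nor the dependence on the specification can be substantially reduced.

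**Contributions.** Our results are the following, with all proofs in Appendix A.

- We give a zero-error algorithm with an NP oracle that synthesizes a Skolem circuit for every specification, in expected time polynomial in the specification size $N$ and the optimum. Its approximation ratio is $O(N)$ in general and $O(n/\log n)$ for one output bit. It also applies to linear integer and rational arithmetic (Section 4).
- We prove that ratio $N^{1-\varepsilon}$ is $\Sigma_2^p$-hard. Unless the polynomial hierarchy collapses, the output size cannot be bounded by a polynomial in the optimum alone, as it can for unique functions (Section 5).
- We prove that ratio $n^{1-\varepsilon}$ is $\Sigma_2^p$-hard for one output bit, that is, for circuit minimization with don't-care inputs (Section 6).
- For circuit minimization without don't-care inputs, we construct an oracle relative to which the ratio $n/\log n$ is optimal up to a constant factor (Section 7).

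## 2 Preliminaries

Logarithms are to base 2, and $\varepsilon$ always denotes a constant in $(0,1)$.

### 2.1 Circuits and Specifications

A circuit has $n\ge1$ inputs, gates computing Boolean functions of at most two arguments, and $m\ge1$ outputs. Its *size* is $n+m$ plus the number of gates. Circuits of size at most $s$ have efficiently decodable encodings of length $b(s)=\lceil c_0s\log s\rceil$, for a constant $c_0$. We write $P_s$ for the set of these encodings and identify an encoding with its circuit.

A *specification* is a one-output circuit $F(x,y)$ of size $N$, where $x\in\{0,1\}^n$ and $y\in\{0,1\}^m$. Its *domain* is $\operatorname{dom}F=\{x:\exists y\,F(x,y)\}$. A circuit $p$ *fails on* $x$ if $x\in\operatorname{dom}F$ and $F(x,p(x))$ is false. A *Skolem circuit* fails on no input, and $\operatorname{opt}(F)$ is the least size of a Skolem circuit. Note that $n\le\min(N,\operatorname{opt}(F))$.

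### 2.2 NP Oracles and Hardness

We use the following published facts.

- **(F1)** For every NP relation, a randomized algorithm with an NP oracle draws an exactly uniform witness of any satisfiable instance in expected polynomial time [3].
- **(F2)** A quantifier-free formula of linear arithmetic that is satisfiable over $\mathbb Z$, or over $\mathbb Q$, has a solution there of polynomial bit-length [16, Chapters 10 and 17].
- **(F3)** An irreducible polynomial of degree $n$ over $\mathbb F_2$ can be found in time polynomial in $n$ [17]. We thus identify $\mathbb F_{2^n}$ with $\{0,1\}^n$. Multiplication takes $O(n^2)$ gates.
- **(F4)** If $\Sigma_2^p\subseteq\mathrm{BPP}^{\mathrm{NP}}$, then the polynomial hierarchy collapses. This is the implication $\mathrm{NP}\subseteq\mathrm{BPP}\Rightarrow\mathrm{PH}=\mathrm{BPP}$ of [19], relative to SAT.

Our reductions start from the $\Sigma_2^p$-complete problem of deciding a sentence
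$$\Phi=\exists u\in\{0,1\}^L\ \forall z\in\{0,1\}^L\ \psi(u,z),$$
where $\psi$ is a circuit. By adding unused variables, we assume that $\psi$ has size $O(L)$, that it ignores the last bit of $z$, and that $L$ exceeds any required constant.

We call it *$\Sigma_2^p$-hard to distinguish* two cases if a randomized polynomial-time reduction maps every true $\Phi$ to the first case with certainty, and every false $\Phi$ to the second with probability at least $1-2^{-L}$.

## 3 Illustrative Example

The algorithm of [5] combines candidates by majority vote. For relations, a vote can destroy correctness.

**Example 1.** Let $n=m=3$, and let $F(x,y)$ state that exactly one bit $y_i$ is 1 and that $x_i=1$ for this $i$. Take the constant candidates $100$, $010$ and $001$. All three are correct on $x=111$, but their bitwise majority $000$ is not. Thus $x=111$ is a counterexample to the vote that refutes none of the candidates.

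Now consider the program

> **if** $F(x,100)$ **then** $100$ **else if** $F(x,010)$ **then** $010$ **else** $001$.

A counterexample to this program would have to refute all three candidates. There is none, so the program computes a Skolem function.

We next apply this construction to candidates that are arbitrary small circuits.

## 4 Synthesis with Guarded Candidates

### 4.1 From Candidates to Programs

For candidates $p_1,\dots,p_k$, the *guarded assembly* is
$$
\begin{aligned}
H(x):={}&\textbf{if }F(x,p_1(x))\textbf{ then }p_1(x)\\
&\quad\cdots\\
&\textbf{else if }F(x,p_{k-1}(x))\textbf{ then }p_{k-1}(x)\\
&\textbf{else }p_k(x).
\end{aligned}
$$
This way of joining conditional branches comes from deductive synthesis; see [15] and [11, Corollary 3]. For $m=1$ and odd $k$, the *majority assembly* returns the majority of $p_1(x),\dots,p_k(x)$.

**Lemma 1. [Assembly]** *Let $p_1,\dots,p_k\in P_s$. The guarded assembly has size $O(k(s+N))$ and fails only where all $p_i$ fail. The majority assembly has size $O(ks)$ and fails only where at least $k/2$ of the $p_i$ fail.*

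For a set $V$ of candidates, let $V_x$ be the set of members of $V$ that fail on $x$.

**Lemma 2. [Progress]** *Let $V$ be finite and nonempty, and suppose there are at most $2^d$ distinct sets $V_x$. Let $t\ge16$ and $k\ge4(d+1)/\log t$. Draw $p_1,\dots,p_k$ independently and uniformly from $V$. With probability at least $1/2$, every $x$ on which at least $k/2$ of the $p_i$ fail satisfies $|V_x|\ge|V|/t$.*

### 4.2 The Synthesis Loop

Algorithm 1 stores a size bound $s$ and a set $E$ of counterexamples. These implicitly define
$$V=\{p\in P_s: F(x,p(x))\text{ holds for all }x\in E\}.$$
The algorithm takes an integer parameter $t\ge16$. We put $d=n$ and let $k$ be the least odd integer with $k\ge4(d+1)/\log t$.

**Algorithm 1.** Synthesis with guarded candidates.

```
1  s := 2;  E := ∅
2  repeat
3     if V is empty then s := 2s;  E := ∅
4     else
5        draw p1, ..., pk independently and uniformly from V
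6        H := their majority assembly if m = 1,
              and their guarded assembly otherwise
7        if F(x,y) ∧ ¬F(x,H(x)) is unsatisfiable then return H
8        find a satisfying pair (x,y) and add x to E
```

**Theorem 3. [Synthesis of Small Skolem Circuits]** *With an NP oracle, Algorithm 1 runs in expected time polynomial in $N$, $\operatorname{opt}(F)$ and $t$. Its output is always a Skolem circuit, of size*
$$O\big((1+n/\log t)\,(\operatorname{opt}(F)+N)\big).$$
*For $m=1$ the size is $O((1+n/\log t)\operatorname{opt}(F))$. The expected number of counterexamples is $O(t\operatorname{opt}(F)\log\operatorname{opt}(F))$, however they are chosen in line 8.*

Taking $t=\max(16,n)$ gives ratio $O(n/\log n)$ for $m=1$. It gives ratio $O(N)$ in general, since $n(\operatorname{opt}(F)+N)\le2N\operatorname{opt}(F)$.

If some Skolem function takes $I$ values, Lemma 1 with constant candidates gives $\operatorname{opt}(F)=O(IN)$. So Theorem 3 covers the small-image case of [13]. It also shows that whenever an NP search problem has polynomial-size circuits, such circuits can be constructed in zero-error expected polynomial time with an NP oracle. No self-reducibility is needed.

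### 4.3 Linear Arithmetic

Lemma 2 does not require the set of inputs to be finite. Let $\mathbb D$ be $\mathbb Z$ or $\mathbb Q$. A *linear specification* is a Boolean combination, of bit-length $N$, of inequalities $\lambda(x,y)\ge0$. Here $x\in\mathbb D^n$, $y\in\mathbb D^m$, and $\lambda$ is affine with integer coefficients.

A *linear program text* is a sequence of assignments to fresh registers, followed by a list of $m$ output registers. Each assignment has one of the forms
$$v:=c_1v_1+c_2v_2+c_3,\qquad v:=\textbf{if }v_1\ge0\textbf{ then }v_2\textbf{ else }v_3,$$
where the $v_i$ are inputs or earlier registers and the $c_i\in\mathbb D$ are written in binary.

**Theorem 4. [Synthesis in Linear Arithmetic]** *Suppose a linear specification has a Skolem function computed by a linear program text of bit-length $s^*$. A zero-error algorithm with an NP oracle, not given $s^*$, finds a linear program text for a Skolem function in expected time polynomial in $N$ and $s^*$.*

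## 5 Dependence on the Specification

The guarded assembly contains copies of $F$, which may be far larger than an optimal circuit. We show that this cost is inherent.

Fix an integer $a\ge2$. Given $\Phi$, put $n=4L$ and $r=2L^a$. Choose a uniformly random polynomial $g$ of degree less than $r$ over $\mathbb F_{2^n}$, and let $h(x)$ be the first $L$ bits of $g(x)$. For outputs $y=(u,w)\in\{0,1\}^{2L}$, define
$$F(x,(u,w)):=\psi(u,h(x))\ \lor\ (w=h(x)).\tag{1}$$
A circuit can satisfy (1) by returning a witness for $\Phi$, or by computing $h$. In particular, every input lies in $\operatorname{dom}F$ and $\operatorname{opt}(F)=O(N)$. We prove that if $\Phi$ is false, no circuit much smaller than the description of $g$ succeeds.

**Theorem 5. [Hardness for Many Outputs]** *Fix $c\ge1$ and $\varepsilon$. Given a specification $F$ and an integer $s$, it is $\Sigma_2^p$-hard to distinguish*
$$\operatorname{opt}(F)\le s\qquad\text{from}\qquad\operatorname{opt}(F)>s^cN^{1-\varepsilon}.$$

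## 6 Specifications with One Output

For $m=1$, the ratio in Theorem 3 depends only on $n$. To match it, we use inputs that encrypt a bit for every $u$ outside a list of refuted strings. A true witness is never refuted, so its few keys always decrypt. The keys are arranged as in the complete-subtree revocation scheme of Naor, Naor and Lotspiech [14].

Fix an integer $a\ge2$, and let $K$ be the power of two with $L^a\le K<2L^a$. For large $L$ we have $L<K<2^L$. A *node* is a binary string of length between 1 and $L$. We embed nodes injectively in $\mathbb F_{2^K}$ by $v\mapsto v10\cdots0$. Let $g$ be a polynomial of degree at most $K$ over $\mathbb F_{2^K}$, and write $g(v)[j]$ for bit $j$ of $g(v)$, where $0\le j<K$.

An input $x$ consists of

- pairs $(u_i,z_i)\in\{0,1\}^{2L}$ for $1\le i\le K$, and
- an index $j_{i,\ell}\in\{0,\dots,K-1\}$ and a bit $\xi_{i,\ell}$ for each *slot* $(i,\ell)$, where $1\le i\le K$ and $1\le\ell\le L$.

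Thus $n=KL(3+\log K)$. Let $v_{i,\ell}$ be the length-$\ell$ prefix of $u_i$ with its last bit flipped. The slot $(i,\ell)$ is *live* if $v_{i,\ell}$ is a prefix of none of $u_1,\dots,u_K$. The input $x$ *demands* the bit $\beta$ if

1. $\psi(u_i,z_i)$ is false for all $i$, and
2. $\xi_{i,\ell}=\beta\oplus g(v_{i,\ell})[j_{i,\ell}]$ for every live slot $(i,\ell)$.

Define
$$F_g(x,y):=\text{“$x$ does not demand $1-y$”}.\tag{2}$$
A circuit for $F_g$ can be built from $\psi$ and $g$ in time polynomial in $L$.

**Lemma 6. [Revocation]** *Every input lies in $\operatorname{dom}F_g$. If $\Phi$ is true, then $\operatorname{opt}(F_g)\le c_1n$ for all $g$, where $c_1$ is an absolute constant. If $\Phi$ is false and $g\ne g'$, then $F_g$ and $F_{g'}$ have no common Skolem circuit.*

Choosing $g$ at random and counting circuits gives the following.

**Theorem 7. [Hardness for One Output]** *Fix $\varepsilon$. For specifications with $m=1$, it is $\Sigma_2^p$-hard to distinguish*
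$$\operatorname{opt}(F)\le c_1n\qquad\text{from}\qquad\operatorname{opt}(F)>n^{2-\varepsilon}.$$

The Skolem circuits for (2) are exactly the circuits separating the inputs that demand 1 from those that demand 0. Hence the same gap holds for the least circuit size of a Craig interpolant between two predicates given by circuits.

**Corollary 8. [Optimality of the Ratios]** *Fix $c\ge1$ and $\varepsilon$. Consider a randomized algorithm with an NP oracle that runs in time polynomial in $N$ and $\operatorname{opt}(F)$. The polynomial hierarchy collapses if, with probability at least $2/3$, the algorithm returns a Skolem circuit*

1. *of size $O(\operatorname{opt}(F)^cN^{1-\varepsilon})$ for every specification, or*
2. *of size $O(n^{1-\varepsilon}\operatorname{opt}(F))$ for every specification with $m=1$.*

## 7 Circuit Minimization with Oracle Gates

Aaronson's question concerns specifications $y=D(x)$, which have no don't-care inputs. For an oracle $A$, an *$A$-circuit* may also use gates that test membership in $A$. Such a gate with $q$ inputs contributes $q$ to the size. Let $\operatorname{opt}^A(D)$ be the least size of an $A$-circuit equivalent to $D$.

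A machine *achieves ratio $\rho$ on $D$* if, with probability at least $2/3$, it outputs a number between $\operatorname{opt}^A(D)$ and $\rho\operatorname{opt}^A(D)$. A machine that finds an equivalent circuit within this factor achieves the ratio by reporting its size. The algorithm of [5] achieves ratio $O(n/\log n)$ relative to every $A$; see [1].

**Theorem 9. [Relativization Barrier]** *There are an oracle $A$ and $A$-circuits $D_n$ with $n$ inputs and size $O(n^2)$ with the following property. For every randomized polynomial-time machine with an $\mathrm{NP}^A$ oracle, there is $\delta>0$ such that, for infinitely many $n$, the machine does not achieve ratio $\delta n/\log n$ on $D_n$.*

We view oracle strings of length $2n$ as pairs $(u,x)$ of a *row* and a *column*. Let $U_n$ be the first $n$ strings of $\{0,1\}^n$, and put
$$D_n(x)=\bigvee_{u\in U_n}A(u,x).$$

Fix a machine, together with the nondeterministic machine that answers its queries. Direct queries to $A$ count as $\mathrm{NP}^A$ queries. Let $T=n^c$, with $c\ge1$, bound both the number of queries on input $D_n$ and the length of every nondeterministic computation path. Put $\eta=1/(20T^2)$, and fix the oracle arbitrarily at all lengths other than $2n$.

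Choose independently a uniform function $f:\{0,1\}^n\to\{0,1\}$, a uniform row $u^*$, and independent bits $e(u,x)$, each equal to 0 with probability $\eta$. Define two oracles at length $2n$ by
$$A_0(u,x)=f(x)\land e(u,x),\qquad
A_1(u,x)=\begin{cases}f(x)&\text{if }u=u^*,\\A_0(u,x)&\text{otherwise.}\end{cases}$$
Every row of $A_0$ is a noisy copy of $f$, while $A_1$ has one exact copy. The next two lemmas show that this row changes the optimum by a factor $\Omega(n/\log T)$ and that the machine rarely notices it.

**Lemma 10. [Size Gap]** *With probability $1-o(1)$ as $n\to\infty$,*
$$\operatorname{opt}^{A_0}(D_n)>n^2/\log(1/\eta)\qquad\text{and}\qquad\operatorname{opt}^{A_1}(D_n)\le4n.$$

**Lemma 11. [Indistinguishability]** *Run the machine on $D_n$ relative to $A_0$ and to $A_1$, with the same random coins. The outputs differ with probability at most $1/20+T^2/2^n$.*

## 8 Related Work

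The closest work is that of Juba and Meel [13], who treat unique Skolem functions and Skolem functions with a small image. Theorem 3 removes both restrictions. For unique functions their size bound is independent of the specification. Corollary 8 shows that this feature does not extend to relations.

Sampling from the surviving candidates is the technique of Bshouty et al. [5], and our upper bound for $m=1$ is their argument applied to partial functions. Cai [6] and Fortnow, Impagliazzo, Kabanets and Umans [8] developed the technique for symmetric alternation and for succinct zero-sum games. Programs made of guarded branches are extracted from SMT refutations by Reynolds et al. [15] and from saturation proofs by Hozzová et al. [11]. Section 4 combines these two known ideas.

Umans [18] and Dick and Umans [7] proved $\Sigma_2^p$-hardness of approximation for DNF minimization and related problems. For unrestricted circuits and explicitly listed functions, randomized NP-hardness is known for multi-output functions [12] and for partial functions [10]. The idea in Section 6 of a partial function that decrypts a secret using random keys follows Hirahara [10]. We combine it with revocation [14] and with keys from a polynomial, which reduces the lower bound to counting. The moment estimate behind Theorem 5 is the standard one for limited independence; see [4].

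Gajulapalli [9] recently proved that exact circuit minimization is $\Sigma_2^p$-complete. Aaronson [1] gave an oracle barrier against approximation with *parallel* NP queries, also using a table with a special row. Theorem 9 covers fully adaptive queries.

## 9 Conclusions

An NP oracle and randomness suffice to find small Skolem circuits whenever they exist. Unless the polynomial hierarchy collapses, the exponents in the resulting ratios, $O(N)$ in general and $O(n/\log n)$ for one output, cannot be lowered. For fully specified functions our lower bound holds only relative to an oracle. Whether a nonrelativizing algorithm does better in that case remains open.

## A Proofs

### Lemma 1 [Assembly]

The guarded assembly uses the $k$ candidates, $k-1$ copies of $F$, and $O(km)$ selection gates, where $m\le N$. If some candidate is correct on $x$, the assembly returns the value of the first such candidate.

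The majority of $k$ bits takes $O(k)$ gates. If the majority bit is incorrect on $x$, every candidate returning that bit fails on $x$. ∎

### Lemma 2 [Progress]

Fix a set $V_x$ with $|V_x|<|V|/t$. A union bound over subsets of the $k$ draws shows that at least $k/2$ of them lie in $V_x$ with probability at most
$$2^kt^{-k/2}\le t^{-k/4}\le2^{-(d+1)}.$$
The first inequality uses $t\ge16$. There are at most $2^d$ such sets, so a second union bound proves the claim. ∎

### Theorem 3 [Synthesis of Small Skolem Circuits]

*Correctness and size.* Line 7 returns $H$ exactly when it fails on no input. Since $E\subseteq\operatorname{dom}F$, the set $V$ contains an optimal circuit whenever $s\ge\operatorname{opt}(F)$. So $s$ is doubled only while $s<\operatorname{opt}(F)$, and $s\le2\operatorname{opt}(F)$ throughout. As $k=O(1+n/\log t)$, Lemma 1 gives both size bounds.

*Number of rounds.* Call one execution of lines 5–8 a round. Call it *good* if the event in Lemma 2 occurs. There are at most $2^n$ sets $V_x$, so each round is good with probability at least $1/2$, conditionally on all earlier rounds.

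Suppose a good round adds a counterexample $x$. By Lemma 1, at least $k/2$ of the sampled candidates fail on $x$. Hence $|V|$ is multiplied by at most $1-1/t$. For fixed $s$, the set $V$ never grows, and
$$2^{b(s)}(1-1/t)^{t\,b(s)}\le(2/\mathrm e)^{b(s)}<1.$$
So at most $t\,b(s)$ good rounds occur for this $s$. Summing over the powers of two up to $2\operatorname{opt}(F)$, there are at most $B=O(t\operatorname{opt}(F)\log\operatorname{opt}(F))$ good rounds in total.

The number $R$ of rounds is therefore stochastically dominated by a sum of $B$ independent geometric variables of mean 2. Thus $\mathbb E[R]\le2B$, and $\mathbb E[R^q]=O(B^q)$ for each fixed $q$.

*Running time.* Membership in $V$ is decidable in time polynomial in $N$, $s$ and $|E|$. Lines 3 and 7 are NP queries, line 8 is a prefix search with NP queries, and line 5 uses (F1). Conditionally on the past, round $j$ takes expected time polynomial in $N$, $\operatorname{opt}(F)$, $t$ and $j$. The moment bounds on $R$ give polynomial expected time overall. ∎

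### Theorem 4 [Synthesis in Linear Arithmetic]

Run Algorithm 1 with $t=16$, always using the guarded assembly. Let $P_s$ consist of the program texts of at most $s$ bits, padded to $b(s)=s+1$ bits. We must supply a value of $d$ and implement each step.

*The value of $d$.* Fix $p\in P_s$ and an outcome for each of its at most $s$ tests. Every register is then an affine function of $x$. Collect the affine functions that are tested, and those obtained by substituting the outputs into the at most $N$ atoms of $F$. Over all $p$ and all outcomes, this gives at most $M=2^{2s+1}(s+N)$ functions.

If two inputs give the same signs to all these functions, then, by induction over the assignments, each $p$ takes the same branches on both. Each $p$ then satisfies $F$ on both inputs or on neither.

Let $\sigma(M,n)$ be the largest number of sign vectors of $M$ affine functions on $\mathbb R^n$. A new function splits only cells that meet its zero hyperplane, each into at most three parts. So $\sigma(M,n)\le\sigma(M-1,n)+2\sigma(M-1,n-1)$, which gives
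$$\sigma(M,n)\le\sum_{i\le n}2^i\binom Mi\le(2M+1)^n.$$
Inputs outside $\operatorname{dom}F$ contribute only $V_x=\emptyset$. Lemma 2 therefore applies with $d=1+n\lceil\log(2M+1)\rceil$, which is polynomial in $N$ and $s$. We update $d$ and $k$ whenever $s$ changes.

*The steps.* Represent truth values by 0 and 1. Negation is $1-v$, and conjunction is the test $v+v'-2\ge0$. So the guarded assembly is a linear program text of polynomial length.

Introducing one variable per register turns the query in line 7 into a quantifier-free linear formula. By (F2), the NP oracle decides it and finds a counterexample of bit-length polynomial in $N$ and $s$.

Finally, program texts can be evaluated in polynomial time. The denominator of each register divides the product of the denominators of all inputs and constants. Each assignment multiplies a bound $B\ge1$ on the absolute values of the registers by at most $1+|c_1|+|c_2|+|c_3|$. Hence membership in $V$ is decidable in polynomial time, and (F1) applies. The proof of Theorem 3 now goes through with $s^*$ in place of $\operatorname{opt}(F)$. ∎

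### Theorem 5 [Hardness for Many Outputs]

Choose an integer $a\ge(c+3)/\varepsilon$. The reduction outputs the specification (1) and $s=7L$. By (F3) and Horner's rule, it runs in polynomial time and $N=O(rn^2)=O(L^{a+2})$.

If $u^*$ witnesses $\Phi$, the constant circuit with output $(u^*,0^L)$ is a Skolem circuit of size at most $6L+2\le s$.

Suppose $\Phi$ is false, and fix a circuit $C$ independently of $g$. For an input $x$, write $C(x)=(u,w)$. At least two strings $z$ falsify $\psi(u,z)$, because $\psi$ ignores the last bit of $z$. Choose one such string $z_x\ne w$. If $h(x)=z_x$, then $C$ fails on $x$.

Let $X_x$ be the indicator of the event $h(x)=z_x$, and put $Y_x=X_x-2^{-L}$. The values of $g$ at any $r$ distinct points are independent and uniform. So the $Y_x$ are $r$-wise independent, have mean zero, and satisfy $|Y_x|\le1$.

Expand $\mathbb E[(\sum_xY_x)^r]$. A term vanishes if some index occurs exactly once. Each remaining term has at most $r/2$ distinct indices, so there are at most $(2^{4L})^{r/2}(r/2)^r$ of them, each at most 1.

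If $C$ is a Skolem circuit, then all $X_x$ are zero and $\sum_xY_x=-2^{3L}$. Since $r$ is even, Markov's inequality gives, for large $L$,
$$\Pr[C\text{ is a Skolem circuit}]\le\frac{2^{2Lr}(r/2)^r}{2^{3Lr}}=\Big(\frac{L^a}{2^L}\Big)^r\le2^{-2L^a}.$$
For large $L$ there are at most $2^{b(L^{a-1})}\le2^{L^a}$ circuits of size at most $L^{a-1}$. Hence $\operatorname{opt}(F)>L^{a-1}$ with probability at least $1-2^{-L^a}$.

Finally, $s^cN^{1-\varepsilon}=O(L^{c+(a+2)(1-\varepsilon)})$. The exponent is less than $a-1$, because $(a+2)\varepsilon>c+3$. So $s^cN^{1-\varepsilon}\le L^{a-1}$ for large $L$. ∎

### Lemma 6 [Revocation]

*A covering property.* Let $u\in\{0,1\}^L\setminus\{u_1,\dots,u_K\}$. Let $\ell\ge1$ be least such that no $u_i$ agrees with $u$ on the first $\ell$ bits. Let $i$ be least such that $u_i$ agrees with $u$ on the first $\ell-1$ bits. Then $u_i$ and $u$ differ at bit $\ell$, so
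$$v_{i,\ell}\text{ is the length-}\ell\text{ prefix of }u,\text{ and the slot }(i,\ell)\text{ is live.}\tag{3}$$
Since $K<2^L$, every input has a live slot, and so demands at most one bit. If it demands $\beta$, the only correct output is $\beta$. Otherwise both outputs are correct. In particular, every input lies in $\operatorname{dom}F_g$.

*The true case.* Let $u^*$ witness $\Phi$, and let $\kappa_\ell$ be the value of $g$ at the length-$\ell$ prefix of $u^*$. If $x$ demands $\beta$, condition 1 implies $u^*\notin\{u_1,\dots,u_K\}$. Take the slot $(i,\ell)$ given by (3) for $u^*$. Condition 2 yields
$$\beta=\xi_{i,\ell}\oplus\kappa_\ell[j_{i,\ell}].$$
We compute this bit with $u^*$ and $\kappa_1,\dots,\kappa_L$ hardwired:

- The bits stating that $u_{i'}$ agrees with $u^*$ on the first $\ell'$ positions take $O(KL)$ gates for all $i'$ and $\ell'$ together.
- From these, indicator bits for $\ell$ and for the slot $(i,\ell)$ take $O(KL)$ gates.
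- Selecting $j_{i,\ell}$ and $\xi_{i,\ell}$ from the input takes $O(n)$ gates.
- Decoding $j_{i,\ell}$ into $K$ indicator bits and looking up $\kappa_\ell[j_{i,\ell}]$ takes $O(KL)$ gates.

The total size is $O(n)$. On inputs that demand nothing, any output is correct.

*The false case.* Distinct polynomials $g$ and $g'$ of degree at most $K$ agree on at most $K$ nodes. Choose $u_1,\dots,u_K$ so that each of these nodes is a prefix of some $u_i$. Since $\Phi$ is false, we can choose each $z_i$ so that $\psi(u_i,z_i)$ is false.

Every live slot now satisfies $g(v_{i,\ell})\ne g'(v_{i,\ell})$. Let $j_{i,\ell}$ be a position where these two values differ, and put $\xi_{i,\ell}=g(v_{i,\ell})[j_{i,\ell}]$. Fill the other slots arbitrarily. The resulting input demands 0 with respect to $g$ and 1 with respect to $g'$. No circuit is correct on it for both specifications. ∎

### Theorem 7 [Hardness for One Output]

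Choose an integer $a\ge5/\varepsilon$. The reduction draws $g$ uniformly from the $2^{K(K+1)}$ polynomials of degree at most $K$ and outputs $F_g$. The true case is given by Lemma 6.

In the false case, Lemma 6 shows that each circuit is a Skolem circuit for at most one $g$. Since $\log K=O(\log L)$, for large $L$ there are at most $2^{K^2}$ circuits of size at most $K^2/L$. Hence
$$\Pr[\operatorname{opt}(F_g)\le K^2/L]\le2^{-K}\le2^{-L}.$$
We have $L\le K^{1/a}$, and for large $L$ also $n\le KL^2\le K^{1+2/a}$. Therefore
$$K^2/L\ge K^{2-1/a}\ge n^{2-5/(a+2)}\ge n^{2-\varepsilon}.\qquad∎$$

### Corollary 8 [Optimality of the Ratios]

Both reductions produce specifications with $\operatorname{opt}(F)=O(N)$. For (1), take the circuit $x\mapsto(0^L,h(x))$. For $m=1$, take $x\mapsto F(x,1)$. So the assumed algorithm runs in time polynomial in $L$ on these specifications.

Apply Theorem 5 or Theorem 7 with $\varepsilon/2$ in place of $\varepsilon$, and run the algorithm. Accept if it returns a circuit of size at most $s^cN^{1-\varepsilon/2}$ in the first case, or at most $n^{2-\varepsilon/2}$ in the second. For large $L$, this decides $\Phi$ correctly with probability at least $2/3-2^{-L}$. Thus $\Sigma_2^p\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and (F4) applies. ∎

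### Lemma 10 [Size Gap]

Except with probability $2^n\eta^n=o(1)$, every column $x$ has some $u\in U_n$ with $e(u,x)=1$. In that case $D_n$ computes $f$ relative to both oracles. The circuit $x\mapsto A_1(u^*,x)$ also computes $f$, and has size at most $3n+3\le4n$.

For the lower bound, put $k=\lfloor n/(2\log(1/\eta))\rfloor$. Then $\eta^k\ge2^{-n/2}$ and $k+1\le n$. Fix an oracle circuit $C$ of size at most $n^2/\log(1/\eta)$. It has at most $k$ oracle gates with $2n$ inputs.

To *expose* column $x$ means to reveal $f(x)$ and all bits $e(u,x)$. Distinct columns are independent. We repeat the following trial.

1. Pick the first unexposed column $x$.
2. Evaluate $C$ on $x$ gate by gate. Answer each query $(u,x)$ provisionally by 0. Answer each query $(u,x')$ with $x'\ne x$ according to $A_0$, exposing column $x'$ if necessary.
3. Let $\beta$ be the resulting output, and let $U$ be the set of rows queried in column $x$. Now expose column $x$.

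Both $\beta$ and $U$ are determined before column $x$ is exposed, and $|U|\le k$. If $\beta=1$, consider the event $f(x)=0$. If $\beta=0$, consider the event that $f(x)=1$ and $e(u,x)=0$ for all $u\in U$. On this event all provisional answers were correct, so $C^{A_0}(x)=\beta\ne f(x)$. Conditionally on everything exposed earlier, the event has probability at least $\eta^k/2\ge2^{-n/2-1}$.

A trial exposes at most $k+1\le n$ columns, so $\lfloor2^n/n\rfloor$ trials are possible. Hence
$$\Pr[C^{A_0}\text{ computes }f]\le\exp\big(-2^{-n/2-1}\lfloor2^n/n\rfloor\big).$$
There are $2^{O(n^2\log n)}$ oracle circuits of the size considered. By a union bound, with probability $1-o(1)$ none of them computes $f$. ∎

### Lemma 11 [Indistinguishability]

Fix the coins. For $i\in\{0,1\}$, consider the run relative to $A_i$. For each query answered positively, take the lexicographically first accepting path of the nondeterministic machine. Let $S_i$ be the set of oracle strings read on these paths. Then $|S_i|\le T^2$, and $S_i$ is determined by $A_i$.

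If $A_0$ and $A_1$ agree on $S_0\cup S_1$, the two runs coincide. Otherwise, consider the first query with different answers. It is the same query in both runs, and it is answered positively in one of them. The accepting path chosen there is also accepting relative to the other oracle, a contradiction.

The oracles differ only at strings $(u^*,x)$ with $e(u^*,x)=0$. The row $u^*$ is uniform and independent of $A_0$, so $S_0$ meets it with probability at most $T^2/2^n$.

For $S_1$, condition on $u^*$, on $f$, and on all bits $e(u,x)$ with $u\ne u^*$. This fixes $A_1$ and $S_1$, while each $e(u^*,x)$ is still 0 with probability $\eta$. So the oracles differ on $S_1$ with probability at most $\eta T^2=1/20$. Adding the two bounds and averaging over the coins proves the lemma. ∎

### Theorem 9 [Relativization Barrier]

Enumerate all pairs of a clocked randomized polynomial-time machine and a clocked nondeterministic polynomial-time oracle machine, listing each pair infinitely often. We build $A$ in stages, starting from the empty set.

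At a stage, take the next pair, with its bound $T=n^c$. Choose $n$ large. In particular, $2n$ must exceed the bounds $T$ and the sizes of the circuits $D_n$ of all earlier stages. Put $\rho=n/(4\log(1/\eta))$.

Suppose the machine achieved ratio $\rho$ on $D_n$ for every choice of the oracle at length $2n$. By Lemmas 10 and 11, with probability at least
$$1-\tfrac13-\tfrac13-\tfrac1{20}-o(1)>0,$$
both runs output a number in their required range, the two outputs are equal, and the bounds of Lemma 10 hold. The common output $\omega$ would satisfy
$$\frac{n^2}{\log(1/\eta)}<\operatorname{opt}^{A_0}(D_n)\le\omega\le\rho\operatorname{opt}^{A_1}(D_n)\le\frac{n^2}{\log(1/\eta)},$$
which is impossible. We may therefore fix $A$ at length $2n$ so that the machine does not achieve ratio $\rho$ on $D_n$.

The behaviour of the machine on $D_n$ depends only on oracle strings of length at most $T$. The value $\operatorname{opt}^A(D_n)$ depends only on strings of length at most the size of $D_n$. Later stages change neither.

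For $n\ge20$ we have $\log(1/\eta)=\log(20n^{2c})\le3c\log n$, so $\rho\ge n/(12c\log n)$. The theorem follows with $\delta=1/(12c)$. ∎
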